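\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\NE}{\overline{NE}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Nqklt}{\operatorname{Nqklt}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title[The cone theorem without projectivity]{The cone theorem for quasi-log varieties\\ without projectivity}
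\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the cone and rationality theorems for quasi-log varieties, and in particular for log canonical pairs, with respect to morphisms that are only proper. The main point is that a log canonical divisor which is not nef is negative on a rational curve. This extends Mori's theorem to Moishezon manifolds. Our tool is a negativity lemma for klt varieties in which only rational curves are tested.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

The cone theorem for quasi-log varieties, due to Ambro \cite{A} and Fujino \cite[Chapter 3]{F1}, is a statement about {\em projective} morphisms. Its proof measures the quasi-log canonical class against an ample divisor. Examples in \cite[Section 1.5]{F1} show how much is lost when no ample divisor exists: Kleiman's criterion can fail, and the Kleiman--Mori cone of a smooth complete threefold can be the whole of $N_1$. In this paper, we show that rational curves nevertheless account for the negative part of the cone for every {\em proper} morphism. The main theorem is as follows.

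\begin{thm}[Main theorem]\label{main}
Let $[X,\omega]$ be a quasi-log pair with $\dim X=n$, let $\pi\colon X\to S$ be a proper morphism, and let $H\in \Pic(X)\otimes\R$ be $\pi$-nef. Assume that $\omega+H$ is not $\pi$-nef, and that its restriction to $X_{-\infty}$ is nef over $S$. Then there is a rational curve $C\subset X$ such that $\pi(C)$ is a point,
$$
(\omega+H)\cdot C<0,\quad\text{and}\quad H\cdot C<n+1.
$$
\end{thm}

The case $H=0$ is allowed, and the constant $n+1$ is optimal. For log canonical pairs the proof also works on algebraic spaces.

\begin{cor}[Mori's theorem for Moishezon spaces]\label{moi}
Let $(X,B)$ be a log canonical pair, where $X$ is a complete variety or a compact Moishezon space. Then $K_X+B$ is nef if and only if $(K_X+B)\cdot C\geq 0$ for every rational curve $C\subset X$.
\end{cor}

Let $\NE(X/S)_{-\infty}$ be the closed convex cone spanned by the curves in $X_{-\infty}$ that are contracted by $\pi$. We put
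$$
\Lambda=\NE(X/S)\cap\bigl(-\NE(X/S)\bigr).
$$
This is the largest linear subspace contained in $\NE(X/S)$. It is zero when $\pi$ is projective.

\begin{thm}[Cone theorem]\label{cone}
Let $[X,\omega]$ be a quasi-log pair with $\dim X=n$ and let $\pi\colon X\to S$ be a proper morphism.
\begin{itemize}
\item[$(1)$] There are countably many rational curves $C_j$, contracted by $\pi$ and satisfying $\omega\cdot C_j<0$, such that $\NE(X/S)$ is the closure of
$$
\NE(X/S)_{\omega\geq 0}+\NE(X/S)_{-\infty}+\sum_j\R_{\geq 0}[C_j].
$$
\item[$(2)$] Assume that $\omega$ vanishes on $\Lambda$. If $\omega$ is $\Q$-Cartier or $\Lambda$ is defined over $\Q$, then the curves can be chosen with $0<-\omega\cdot C_j\leq n+1$.
\item[$(3)$] Assume either that $\Lambda=0$, or that $\Lambda$ is defined over $\Q$ and $X_{-\infty}=\emptyset$. Then the closure in $(1)$ can be omitted. Moreover, if $H$ is $\pi$-nef and positive on $\NE(X/S)\setminus\Lambda$, then
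$$
\NE(X/S)=\NE(X/S)_{\omega+H\geq 0}+\NE(X/S)_{-\infty}+\sum_{\text{\rm finite}}\R_{\geq 0}[C_j].
$$
\end{itemize}
\end{thm}

For projective $\pi$, this is the decomposition of the cone given in \cite{F1}, with the optimal bound on lengths. The rationality theorem also extends to proper morphisms, with the same bound on the denominator (Theorem \ref{rat}). We do not know whether the extra assumptions in $(2)$ and $(3)$ can be removed (Problem \ref{prob}). The contraction theorem has no general counterpart (Example \ref{fp}).

\begin{say}[Background and related results]
For smooth projective varieties, Corollary \ref{moi} is due to Mori \cite{M}. For projective morphisms, Fujino \cite{F2} proved that the negative extremal rays of a quasi-log scheme which are relatively ample at infinity are spanned by rational curves of length at most $2n$. Fujino, Jovinelly, Lehmann, and Riedl \cite{FJLR} lowered this to $n+1$ by means of the sharp bend-and-break theorem of \cite{JLR}. Our constant comes from \cite{JLR} as well. In the K\"ahler theory (see \cite{HX} and the references there), a K\"ahler class takes the place of the ample divisor. That theory does not cover our situation, since a K\"ahler Moishezon manifold is projective.

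The closest results on non-projective varieties are projectivity criteria. By Shokurov \cite{Sh} and \cite{BCHM}, a non-projective Moishezon manifold contains a rational curve. Villalobos-Paz \cite{V} proved, for $\Q$-factorial klt Moishezon spaces, that one can find such a curve $C$ with $-[C]\in\NE(X)$. These criteria do not control the sign of $K_X\cdot C$. To our knowledge, Corollary \ref{moi} is new even for smooth complete varieties of arbitrary dimension with $B=0$.
\end{say}

\begin{say}[The idea of the proof]
Suppose that $X$ is smooth and complete, and take a birational morphism $f\colon Y\to X$ from a smooth projective variety. Then $K_Y=f^*K_X+Z$ with $Z\geq 0$. The cone theorem on $Y$ does not suffice, because the curves it produces may lie in $Z$ and be negative only for that reason.

As in \cite{Sh}, \cite{BCHM}, and \cite{V}, we run a minimal model program on $Y$. Let $U$ be its output. If $f^*K_X$ were known to be nef, the negativity lemma would compare it with its transform on $U$. We show that this comparison needs only non-negativity on {\em rational} curves (Theorem \ref{neg}). To prove this, we resolve $U\dashrightarrow Y$ by extracting one divisor at a time, staying among $\Q$-factorial klt varieties (Proposition \ref{tower}). The device of extracting a divisor that computes a threshold, and of obtaining termination from an ascending chain condition, is borrowed from the Sarkisov program \cite{C}.
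\end{say}

The paper is organized as follows. Section \ref{sec2} fixes the notation and states the results that we quote. Sections \ref{sec3} and \ref{sec4} contain the two tools just described. In Section \ref{sec5} we prove the main theorem for normal pairs. Section \ref{sec6} treats quasi-log varieties and derives the rationality and cone theorems. Section \ref{sec7} gives examples and states what remains open.

We work over $\mathbb C$. Schemes and algebraic spaces are separated and of finite type.

\section{Preliminaries}\label{sec2}

We use the notation of \cite{F1} for divisors, discrepancies $a(F,X,B)$, and quasi-log pairs. In particular, the irreducible components of $X$ that are not contained in $X_{-\infty}$ count as qlc centers. Rational curves may be singular.

From here until the end of Section \ref{sec5}, $S$ is affine and all maps are over $S$. A {\em curve} is a complete integral curve that is mapped to a point of $S$. Nefness, ampleness, and numerical equivalence are taken over $S$ unless another morphism is named.

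\begin{say}[Birational transforms]\label{transform}
We recall the negativity lemma \cite[Lemma 3.39]{KM}. If $q$ is a proper birational morphism of normal varieties, $-D$ is $q$-nef, and $q_*D\geq 0$, then $D\geq 0$.

Let $Y$ be a smooth variety projective over $S$. A {\em klt model} of $Y$ is a $\Q$-factorial klt variety $U$, projective over $S$, together with a birational map $U\dashrightarrow Y$. Let $p\colon W\to Y$ and $q\colon W\to U$ be a common projective resolution. For an $\R$-divisor $D$ on $Y$, we put $D_U=q_*p^*D$ and write
$$
q^*D_U=p^*D+\sum_F m(F,U,D)F.
$$
As $W$ varies, this defines $m(F,U,D)$ for every prime divisor $F$ over $U$. It is zero unless $F$ is exceptional over $U$. By the negativity lemma, $m(F,U,D)\geq 0$ if $D$ is nef. Hence, if $D\equiv 0$, then all $m(F,U,D)$ vanish and $D_U\equiv 0$.

Let $U^\circ$ be the largest open set over which $q$ is an isomorphism. Its complement has codimension at least two. For a curve $R\subset U$ meeting $U^\circ$, let $R_Y$ be the push-forward to $Y$ of the strict transform of $R$ on $W$. If $R$ is rational, then $R_Y$ is zero or a positive integral multiple of a rational curve. The strict transform lies in no $q$-exceptional divisor, so
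\begin{equation}\label{deg}
m(F,U,D)\geq 0\ \text{ for all }F\quad\Longrightarrow\quad D\cdot R_Y\leq D_U\cdot R.
\end{equation}
\end{say}

\begin{say}[Thresholds]\label{thr}
Fix an ample $\R$-divisor $H$ on $Y$. For a klt model $U$, we put
$$
c(U)=\sup\{t\geq 0\mid a(F,U,0)-t\,m(F,U,H)\geq -1\text{ for all }F\}.
$$
This is the generalized log canonical threshold of $H_U$ with respect to $(U,0)$, with nef part $p^*H$. Choose $W$ so that $\Exc(q)$ is a simple normal crossing divisor, and define the $q$-exceptional divisor $\Theta_t$ by
\begin{equation}\label{theta}
K_W+\Theta_t+tp^*H=q^*(K_U+tH_U).
\end{equation}
Then $a(F,W,\Theta_t)=a(F,U,0)-t\,m(F,U,H)$ for every $F$. Thus $c(U)\in(0,\infty]$ is the supremum of those $t$ for which $\Theta_t$ is a subboundary.

Suppose that $c=c(U)$ is finite. We call $F$ {\em critical} for $U$ if $a(F,W,\Theta_c)=-1$. Critical divisors exist, satisfy $m(F,U,H)>0$, and are therefore exceptional over $U$. They have only finitely many centers on $U$, namely the images of the strata of $\Theta_c^{=1}$.
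\end{say}

We need the following known results.

\begin{thm}[ACC, {\cite[Theorem 1.5]{BZ}}; see also \cite{HMX}]\label{acc}
For fixed $Y$ and $H$, the finite values of $c(U)$, as $U$ runs over the klt models of $Y$, satisfy the ascending chain condition.
\end{thm}

The theorem of \cite{BZ} applies because $\dim U$ is fixed and $p^*H$ is a combination of nef Cartier divisors with fixed positive coefficients.

\begin{thm}[{\cite[Corollaries 1.3.3, 1.4.2, and 1.4.3]{BCHM}}]\label{bchm}
\leavevmode
\begin{itemize}
\item[{\em(i)}] Let $(Y,\Delta)$ be klt, with $Y$ as in {\em\ref{transform}}, and let $H$ be an ample $\R$-divisor. There is a birational contraction $Y\dashrightarrow U$ to a klt model such that
$$
q^*(K_U+\Delta_U+H_U)\leq p^*(K_Y+\Delta+H),
$$
and either $K_U+\Delta_U+H_U$ is nef, or there is a $(K_U+\Delta_U+H_U)$-negative Mori fiber space $\psi\colon U\to U_0$.
\item[{\em(ii)}] Let $(U,\Delta)$ be a quasi-projective klt pair, and let $E$ be an exceptional divisor over $U$ with $a(E,U,\Delta)\leq 0$. There is a projective birational morphism $U'\to U$, with $U'$ $\Q$-factorial, whose only exceptional divisor is $E$.
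\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{JLR}}]\label{jlr}
Let $T$ be a projective variety, let $D$ be a nef $\R$-Cartier divisor, and let $\Gamma$ be a curve in the smooth locus of $T$ with $K_T\cdot\Gamma<0$. Every point of $\Gamma$ lies on a rational curve $R$ with
$$
D\cdot R\leq(\dim T+1)\frac{D\cdot\Gamma}{-K_T\cdot\Gamma}.
$$
\end{thm}

\begin{lem}\label{cover}
Let $\psi\colon T\to T_0$ be a projective morphism from a normal variety with $\dim\psi(T)<\dim T$. Let $\Delta\geq 0$ be such that $-(K_T+\Delta)$ is $\psi$-ample. Then every non-empty open subset of $T$ meets a rational curve $R$, contracted by $\psi$, with $-(K_T+\Delta)\cdot R\leq\dim T+1$.
\end{lem}

\begin{proof}
By restricting to a general fiber of the Stein factorization, we may assume that $T_0$ is a point. A general complete intersection curve $\Gamma$ lies in the smooth locus, meets the given open set, and satisfies $-K_T\cdot\Gamma\geq-(K_T+\Delta)\cdot\Gamma>0$. Apply Theorem \ref{jlr} with $D=-(K_T+\Delta)$.
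\end{proof}

\section{Resolution by extremal blow-ups}\label{sec3}

In this section and the next, $Y$ is a smooth $n$-dimensional variety projective over $S$, and $H$ is an ample $\R$-divisor on $Y$.

\begin{prop}\label{tower}
For every klt model $U$ of $Y$, there is a finite sequence of projective birational morphisms of klt models
$$
U_l\overset{\mu_l}{\longrightarrow}U_{l-1}\longrightarrow\cdots\overset{\mu_1}{\longrightarrow}U_0=U
$$
with the following properties.
\begin{itemize}
\item[$(1)$] The map $U_l\dashrightarrow Y$ is a morphism.
\item[$(2)$] $\Exc(\mu_i)$ is a prime divisor $E_i$, and $-E_i$ is $\mu_i$-ample.
\item[$(3)$] Every non-empty open subset of $E_i$ meets a rational curve $R$, contracted by $\mu_i$, with $c(U)\,H_{U_i}\cdot R\leq n$.
\end{itemize}
\end{prop}

\begin{proof}
If $c(U)=\infty$, then $q^*H_U=p^*H$. Since $H$ is ample, $p$ contracts every curve contracted by $q$. Hence $U\dashrightarrow Y$ is a morphism, and we take $l=0$. From now on $c=c(U)$ is finite.

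\setcounter{step}{0}
\begin{step}[One blow-up]
Let $E\subset W$ be a critical divisor. Take $t<c$ so close to $c$ that $E$ has positive coefficient in $\Theta_t$. The pair $(W,\Theta_t)$ is sub klt and $p^*H$ is semi-ample. So there is $0\leq H'\sim_\R tp^*H$ such that $(W,\Theta_t+H')$ is sub klt. By \eqref{theta},
$$
K_W+\Theta_t+H'=q^*(K_U+q_*H').
$$
Thus $(U,q_*H')$ is klt and $a(E,U,q_*H')<0$. Let $\mu\colon U'\to U$ be the extraction of $E$ given by Theorem \ref{bchm} (ii). The crepant pull-back of $(U,q_*H')$ to $U'$ has effective boundary, so $U'$ is a klt model. As $U$ is $\Q$-factorial, $\Exc(\mu)=E$ and $-E$ is $\mu$-ample (see \cite[Lemma 2.62]{KM}).

By the definitions, and because $E$ is critical,
\begin{equation}\label{crep}
H_{U'}=\mu^*H_U-m(E,U,H)E,\qquad K_{U'}+E+cH_{U'}=\mu^*(K_U+cH_U).
\end{equation}
Therefore $-(K_{U'}+E)$ is numerically equivalent over $U$ to $cH_{U'}$, which is $\mu$-ample. On the normalization $E^\nu$, adjunction gives $(K_{U'}+E)|_{E^\nu}=K_{E^\nu}+\operatorname{Diff}$ with $\operatorname{Diff}\geq 0$. We apply Lemma \ref{cover} to $E^\nu\to\mu(E)$. It shows that every non-empty open subset of $E$ meets a rational curve $R$, contracted by $\mu$, with $cH_{U'}\cdot R\leq n$.
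\end{step}

\begin{step}[Termination]
For every divisor $F$ over $U'$, formula \eqref{crep} gives
$$
a(F,U',0)-c\,m(F,U',H)=a(F,U,0)-c\,m(F,U,H)+\mult_FE,
$$
where $\mult_FE$ is the coefficient of $F$ in the pull-back of $E$. Hence $c(U')\geq c$.

Suppose that $c(U')=c$. Then a divisor critical for $U'$ is critical for $U$, and its center on $U'$ is not contained in $E$. So $\mu$ maps the centers of the critical divisors for $U'$ injectively to those for $U$, and $\mu(E)$ is not in the image. The number of these centers therefore drops.

We repeat Step 1 as long as the threshold is finite. By what we have just seen, the threshold never decreases and is constant for only finitely many consecutive steps. By Theorem \ref{acc}, we reach a model $U_l$ with $c(U_l)=\infty$. This gives $(1)$. Properties $(2)$ and $(3)$ follow from Step 1, since $c(U_{i-1})\geq c(U)$.\qedhere
\end{step}
\end{proof}

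\section{A negativity lemma for rational curves}\label{sec4}

The next theorem is the key result of this paper. For nef $G$, its conclusion is the usual negativity lemma.

\begin{thm}[Negativity lemma for rational curves]\label{neg}
Let $U$ be a klt model of $Y$ with $c(U)\geq 1$. Let $G$ be an $\R$-divisor on $Y$ such that $G\cdot C\geq 0$ for every rational curve $C\subset Y$ with $H\cdot C\leq n$. Then $m(F,U,G)\geq 0$ for every $F$, that is,
$$
q^*G_U\geq p^*G.
$$
\end{thm}

\begin{proof}
Take the sequence of Proposition \ref{tower}. We show by descending induction on $i$ that $m(F,U_i,G)\geq 0$ for all $F$. For $i=l$ these numbers vanish, since $U_l\to Y$ is a morphism.

Assume the statement for $U_i$, and write $G_{U_i}=\mu_i^*G_{U_{i-1}}+bE_i$. Choose a rational curve $R$ as in Proposition \ref{tower} $(3)$ that meets $U_i^\circ$. Since $H$ is nef, \eqref{deg} gives
$$
H\cdot R_Y\leq H_{U_i}\cdot R\leq n.
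$$
Hence $G\cdot R_Y\geq 0$ by assumption. The induction hypothesis allows us to apply \eqref{deg} to $G$ as well, and we get
$$
0\leq G\cdot R_Y\leq G_{U_i}\cdot R=b\,E_i\cdot R.
$$
As $E_i\cdot R<0$, it follows that $b\leq 0$. Consequently
$$
m(F,U_{i-1},G)=m(F,U_i,G)-b\mult_FE_i\geq 0
$$
for every $F$.
\end{proof}

We now combine this theorem with the minimal model program.

\begin{prop}\label{key}
Let $(Y,\Delta)$ be klt, let $Z\geq 0$, and let $G$ be an $\R$-divisor with
$$
G+Z\equiv K_Y+\Delta+H.
$$
Assume that $G\cdot C\geq 0$ for every rational curve $C\subset Y$ with $H\cdot C<n+1$. Then there are a projective birational morphism $p\colon W\to Y$ from a smooth variety and an $\R$-divisor $Z'$ with $0\leq Z'\leq p^*Z$ such that $p^*G+Z'$ is nef.
\end{prop}

\begin{proof}
Let $Y\dashrightarrow U$ be as in Theorem \ref{bchm} (i). The inequality there, together with \eqref{theta}, gives
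$$
K_W+\Theta_1+q^*\Delta_U\leq p^*(K_Y+\Delta).
$$
Since $(Y,\Delta)$ is klt and $\Delta_U\geq 0$, the divisor $\Theta_1$ is a subboundary. So $c(U)\geq 1$, and Theorem \ref{neg} yields $q^*G_U\geq p^*G$. Note also that $G_U+Z_U\equiv K_U+\Delta_U+H_U$ by \ref{transform}.

Suppose that there is a Mori fiber space $\psi\colon U\to U_0$. It has relative Picard number one and $H_U$ is big, so $H_U$ is $\psi$-ample. Hence so is $-(K_U+\Delta_U)$. By Lemma \ref{cover}, there is a rational curve $R$, contracted by $\psi$ and meeting $U^\circ\setminus\Supp Z_U$, with $-(K_U+\Delta_U)\cdot R\leq n+1$. By \eqref{deg},
\begin{align*}
H\cdot R_Y&\leq H_U\cdot R<-(K_U+\Delta_U)\cdot R\leq n+1,\\
G\cdot R_Y&\leq G_U\cdot R\leq(K_U+\Delta_U+H_U)\cdot R<0.
\end{align*}
This contradicts the assumption on $G$.

Therefore $G_U+Z_U$ is nef. We put $Z'=q^*(G_U+Z_U)-p^*G$. Then $p^*G+Z'$ is nef, and $Z'\geq q^*Z_U\geq 0$. By \ref{transform}, the numbers $m(F,U,D)$ depend only on the numerical class of $D$. Thus
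$$
p^*Z-Z'=p^*(K_Y+\Delta+H)-q^*(K_U+\Delta_U+H_U)\geq 0,
$$
as required.
\end{proof}

\section{A criterion for nefness}\label{sec5}

In this section, we prove the main theorem for normal pairs. We allow a nef part $M$, which will be needed for quasi-log varieties.

\begin{thm}\label{nef}
Let $X$ be a normal irreducible algebraic space of dimension $n$, proper over $S$. Let $f\colon Y\to X$ be a birational morphism from a smooth variety projective over $S$. Let $\omega,H\in\Pic(X)\otimes\R$ with $H$ nef, and suppose that
$$
f^*\omega\equiv K_Y+B+M,
$$
where $\Supp B$ is a simple normal crossing divisor, $f_*B\geq 0$, and $M$ is nef. Put $L=\omega+H$ and assume the following.
\begin{itemize}
\item[{\em(a)}] $L\cdot C\geq 0$ for every curve $C\subset f(\Supp B^{>1})$.
\item[{\em(b)}] $L\cdot C\geq 0$ for every rational curve $C\subset X$ with $H\cdot C<n+1$.
\end{itemize}
Then $L$ is nef.
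\end{thm}

\begin{proof}
Fix a curve $C_0\subset X$. We have to show that $L\cdot C_0\geq 0$. We may replace $(Y,B)$ by its crepant pull-back to a higher log resolution, since this does not enlarge $f(\Supp B^{>1})$. So, if $n\geq 2$, we may assume that there is a prime divisor $E\subset Y$ with $f(E)=C_0$.

Put $N=\llcorner B^{>1}\lrcorner$. Then $B-N$ is a subboundary and $f_*(B-N)\geq 0$. Fix an ample Cartier divisor $A$ on $Y$ such that $A-N$ is ample.

In this proof, a {\em resolution} is a projective birational morphism $g\colon Y'\to Y$ from a smooth variety such that $\Exc(g)\cup g^{-1}(\Supp B)$ is a simple normal crossing divisor. We denote a divisor and its pull-backs by the same letter. A {\em polarization} on $Y'$ is an $\R$-divisor $A'$ such that $g_*A'=A$ and both $A'$ and $A'-N$ are ample. We will use the following observation twice.
\begin{itemize}
\item[$(*)$] Let $A'$ be a polarization on $Y'$, let $Y''$ be a resolution dominating $Y'$, and let $D$ be an $\R$-divisor on $Y''$ such that $D+(1-\varepsilon)A'$ is nef for some $\varepsilon>0$. Then $D+A''$ is ample for some polarization $A''$ on $Y''$.
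\end{itemize}
Indeed, choose a divisor $F$ exceptional over $Y'$ with $-F$ ample over $Y'$, and put $A''=A'-\delta F$. For $0<\delta\ll 1$, the divisors $A''$, $A''-N$, and $\varepsilon A'-\delta F$ are all ample.

\begin{claim}
For every integer $k\geq 0$, there are a resolution $g\colon Y'\to Y$, a polarization $A'$, and an effective $\R$-divisor $Z$ on $Y'$, exceptional over $X$, such that $kL+A'+Z$ is ample.
\end{claim}

For $k=0$ we take $Y'=Y$, $A'=A$, and $Z=0$. Steps 1 and 2 pass from $k$ to $k+1$, and Step 3 deduces the theorem from the Claim.

\setcounter{step}{0}
\begin{step}[Adding $L-N$]
Write
$$
K_{Y'}+\Gamma=g^*(K_Y+B-N)+Z_1,
$$
where $\Gamma$ and $Z_1$ are effective and have no common components. Then $\Gamma$ is a boundary with simple normal crossing support, and $Z_1$ is exceptional over $X$. For $0<\varepsilon\ll 1$, we put
\begin{align*}
\Delta&=(1-\varepsilon)\Gamma,\\
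H'&=H+M+(kL+A'+Z)+\varepsilon(\Gamma-A'),\\
G&=(k+1)L+(1-\varepsilon)A'-N.
\end{align*}
The pair $(Y',\Delta)$ is klt, the divisors $H'$, $H'-H$, and $(1-\varepsilon)A'-N$ are ample, and
$$
G+(Z+Z_1)\equiv K_{Y'}+\Delta+H'.
$$
Let $C\subset Y'$ be a rational curve with $H'\cdot C<n+1$. Its image in $X$ is a point or a rational curve of $H$-degree less than $n+1$. By (b) we have $L\cdot C\geq 0$, and so $G\cdot C\geq 0$.

Thus Proposition \ref{key} applies on $Y'$ with the ample divisor $H'$. We obtain a resolution $Y''$ dominating $Y'$ and a divisor $Z_2$ on $Y''$, with $0\leq Z_2\leq Z+Z_1$, such that $G+Z_2$ is nef. In particular, $Z_2$ is exceptional over $X$. By $(*)$, there is a polarization $A''$ on $Y''$ such that
\begin{equation}\label{amp}
(k+1)L+A''+Z_2-N\quad\text{is ample.}
\end{equation}
After slightly increasing its non-zero coefficients, we may assume that $Z_2$ is a $\Q$-divisor.
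\end{step}

\begin{step}[Removing $N$]
Take a positive integer $d$ such that $dZ_2$ is integral. Let $Y'''$ be a resolution dominating $Y''$ on which the ideal
$$
\mathcal O_{Y''}(-dZ_2)+\mathcal O_{Y''}(-dN)
$$
becomes invertible. We subtract $1/d$ times the divisor of this ideal from both $Z_2$ and $N$. This gives, on $Y'''$,
$$
Z_2-N=Z_3-N_3,\qquad 0\leq Z_3\leq Z_2,\qquad 0\leq N_3\leq N,
$$
where $Z_3$ and $N_3$ have disjoint supports. For $0<\varepsilon'\ll 1$, put
$$
P=(k+1)L+(1-\varepsilon')A''+Z_3.
$$
By \eqref{amp}, $P-N_3$ is nef. Hence $P$ is non-negative on every curve not contained in $\Supp N_3$. A curve contained in $\Supp N_3$ is disjoint from $Z_3$ and is mapped into $f(\Supp B^{>1})$, so $P$ is non-negative on it by (a). Therefore $P$ is nef. Now $(*)$ gives the Claim for $k+1$, with $Z_3$ as the exceptional divisor.
\end{step}

\begin{step}[Passing to the limit]
For each $k$, take $Y'$, $A'$, and $Z$ as in the Claim, and put $Z^{(k)}=g_*Z$. This is an effective $f$-exceptional divisor on $Y$. Let us check that its coefficients are bounded independently of $k$.

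Cover $X$ by finitely many connected affine \'etale charts $X^\circ$. On each of them, choose a non-zero regular function $\phi$ with $\ddiv\phi\geq f_*A$. Over $X^\circ$, the divisor $A'+Z-\ddiv\phi$ is relatively nef, because $kL+A'+Z$ is ample and $L$ comes from $X$. Its push-forward to $X^\circ$ is $f_*A-\ddiv\phi\leq 0$. By the negativity lemma, $A'+Z\leq\ddiv\phi$. Pushing forward to $Y$, we get $Z^{(k)}\leq\ddiv\phi-A$ over $X^\circ$. This is the desired bound.

If $n=1$, then $Y=X$ and $kL+A$ is ample for all $k$, so $L$ is nef. Let $n\geq 2$. The divisor $kf^*L+A+Z^{(k)}$ is the push-forward of an ample $\R$-divisor. Hence it is $\R$-linearly equivalent to an effective divisor not containing $E$. Since $E$ is mapped to a point of $S$, it is projective, and
$$
(kf^*L+A+Z^{(k)})\cdot A^{n-2}\cdot E\geq 0.
$$
We divide by $k$ and let $k\to\infty$ to obtain $f^*L\cdot A^{n-2}\cdot E\geq 0$. The cycle $f_*(A^{n-2}\cdot E)$ is a positive multiple of $C_0$. Thus $L\cdot C_0\geq 0$.\qedhere
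\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{moi}]
A compact Moishezon space is the analytic space of a proper algebraic space \cite{Ar}. By Chow's lemma and resolution of singularities, $(X,B)$ has a log resolution $f\colon Y\to X$ with $Y$ projective. Write $K_Y+B_Y=f^*(K_X+B)$. Since $B_Y^{>1}=0$, Theorem \ref{nef} applies with $M=0$ and $H=0$.
\end{proof}

\section{Fundamental theorems}\label{sec6}

From now on, $S$ is an arbitrary scheme.

\subsection{Rational curves on quasi-log varieties}

To pass from quasi-log varieties to Theorem \ref{nef}, we use the following results of Ambro and Fujino. None of them assumes that $X$ is quasi-projective.

\begin{thm}\label{ql}
Let $[X,\omega]$ be a quasi-log pair, let $T$ be a qlc center, and let $\nu\colon T^\nu\to T$ be the normalization. Let $\Sigma\subset T$ be the union of $T\cap X_{-\infty}$ and the qlc centers strictly contained in $T$.
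\begin{itemize}
\item[{\em(i)}] $[T^\nu,\nu^*\omega]$ is a quasi-log pair, and $\Nqklt(T^\nu,\nu^*\omega)=\nu^{-1}(\Sigma)$ as sets.
\item[{\em(ii)}] There is a projective birational morphism $f\colon Y\to T^\nu$ from a smooth quasi-projective variety such that
$$
f^*\nu^*\omega\sim_\R K_Y+B+M,
$$
where $\Supp B$ is a simple normal crossing divisor, $f_*B\geq 0$, $f(\Supp B^{\geq 1})\subset\nu^{-1}(\Sigma)$, and $M$ is non-negative on every complete curve in $Y$.
\end{itemize}
\end{thm}

Part (i) is adjunction \cite[Section 3.2]{F1} combined with \cite[Lemma 4.19 and Theorem 1.9]{F2}. Part (ii) is the structure theorem for normal irreducible quasi-log schemes, \cite[Theorem 1.3]{F3} and \cite[Section 7]{F2}, applied to $T^\nu$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $L=\omega+H$. We shrink $S$ around the image of an $L$-negative curve, and so assume that $S$ is affine. The scheme $X$ is the union of $X_{-\infty}$ and its qlc centers. Hence there is a qlc center $T$ on which $L$ is not nef over $S$, and we choose $T$ minimal with this property. Then $L|_\Sigma$ is nef over $S$.

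Let $f\colon Y\to T^\nu$ be as in Theorem \ref{ql}. The variety $Y$ is quasi-projective and proper over $S$, hence projective over $S$. We are thus in the setting of Theorem \ref{nef} on $T^\nu$, and condition (a) holds. Since $\nu^*L$ is not nef, condition (b) fails. So there is a rational curve $C'\subset T^\nu$, mapped to a point of $S$, with $\nu^*L\cdot C'<0$ and $\nu^*H\cdot C'<\dim T+1$. The curve $C=\nu(C')$ has the required properties.
\end{proof}

\subsection{Rationality theorem}

In the rest of this section, $[X,\omega]$ and $\pi$ are as in Theorem \ref{main}, and nef means $\pi$-nef.

\begin{lem}\label{approx}
Let $H$ be nef. Suppose that $r=\sup\{t\geq 0\mid H+t\omega\text{ is nef}\}$ is positive and finite, and that $H+t_0\omega$ is nef on $X_{-\infty}$ for some $t_0>r$. Then, for every $t\in(r,t_0]$, there is a rational curve $C_t$ contracted by $\pi$ such that $\ell_t=-\omega\cdot C_t$ is positive and
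$$
r\ell_t\leq H\cdot C_t<t\min\{\ell_t,\,n+1\}.
$$
If the $\ell_t$ take only finitely many values, then $\ell_t\leq n+1$ for $t$ close to $r$.
\end{lem}

\begin{proof}
By convexity, $H+t\omega$ is nef on $X_{-\infty}$. Theorem \ref{main}, applied to $H/t$, gives a curve $C_t$ satisfying the second inequality, and then $\ell_t>0$. The first inequality holds because $H+r\omega$ is nef. The last assertion follows from $\ell_t<(t/r)(n+1)$.
\end{proof}

\begin{thm}[Rationality theorem]\label{rat}
Assume that $\omega$ is not nef and that $a\omega$ is $\R$-linearly equivalent to a Cartier divisor, where $a$ is a positive integer. Let $H$ be a nef Cartier divisor and put $r=\max\{t\geq 0\mid H+t\omega\text{ is nef}\}$. Assume that $H+t_0\omega$ is nef on $X_{-\infty}$ for some $t_0>r$. Then $r$ is a rational number with denominator at most $a(n+1)$.
\end{thm}

\begin{proof}
We may assume that $r>0$. In Lemma \ref{approx}, the numbers $a\ell_t$ and $H\cdot C_t$ are bounded non-negative integers, so they take finitely many values. Since $r\leq(H\cdot C_t)/\ell_t<t$, for $t$ close to $r$ we have $r=a(H\cdot C_t)/(a\ell_t)$ and $a\ell_t\leq a(n+1)$.
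\end{proof}

\subsection{Cone theorem}

We abbreviate $\NE(X/S)$ to $\NE$. Its dual cone $\Nef\subset N^1(X/S)$ spans $\Lambda^\perp$. The relative interior $\Nef^\circ$ consists of the nef classes that are positive on $\NE\setminus\Lambda$. If $\Lambda=N_1(X/S)$, then $\Nef^\circ=\{0\}$.

Suppose that $\Lambda$ is defined over $\Q$ and that $H\in\Nef^\circ$. Then
\begin{equation}\label{fin}
\text{the curves $C$ with $H\cdot C\leq n+1$ have finitely many classes modulo $\Lambda$.}
\end{equation}
Indeed, these classes lie both in a lattice and in a compact subset of $N_1(X/S)/\Lambda$.

\begin{proof}[Proof of Theorem \ref{cone}]
Under the assumptions of $(2)$, let the $C_j$ represent the numerical classes of all contracted rational curves with $0<-\omega\cdot C\leq n+1$. Otherwise, let them represent the classes of all contracted $\omega$-negative rational curves. In both cases there are countably many. Let $\mathcal K\subset\NE$ be the closure of the sum in $(1)$.

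\setcounter{step}{0}
\begin{step}
We prove that $\mathcal K=\NE$, which gives $(1)$ and $(2)$. Suppose not. Then there is $D\in N^1(X/S)$ that is non-negative on $\mathcal K$ but is not nef. Since $D\geq 0$ on $\NE_{\omega\geq 0}$, it lies in the closure of the cone $\mathcal N=\Nef+\R_{\geq 0}\,\omega$.

Fix $H_0\in\Nef^\circ$. We check that $D+\varepsilon H_0\in\mathcal N$ for every $\varepsilon>0$. If $-\omega$ is not nef, then $\mathcal N$ is closed and this is clear. If $-\omega$ is nef, then $\mathcal N$ spans $\Lambda^\perp$, so $H_0$ lies in the relative interior of $\mathcal N$, and the assertion follows again.

We replace $D$ by $D+2\varepsilon H_0$ with $0<\varepsilon\ll 1$. It is still non-negative on $\mathcal K$ and not nef. After rescaling, we have $D=H+\omega$ with $H\in\Nef^\circ$. Note that $D$ is nef on $X_{-\infty}$. By Theorem \ref{main}, there is a contracted rational curve $C$ with $D\cdot C<0$, and necessarily $\omega\cdot C<0$.

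Under the assumptions of $(2)$, we can also arrange that $-\omega\cdot C\leq n+1$. Indeed, $\omega\in\Lambda^\perp$, so the nef threshold $r$ of $H+t\omega$ lies in $(0,1)$. Apply Lemma \ref{approx} with $t_0=1$. Every $C_t$ satisfies $D\cdot C_t<0$. The bounded numbers $\ell_t$ take finitely many values, either because $\omega$ is $\Q$-Cartier or by \eqref{fin}. So we can take $C=C_t$ with $t$ close to $r$.

In all cases $[C]\in\mathcal K$ and $D\cdot C<0$, which is a contradiction.
\end{step}

\begin{step}
We prove $(3)$ when $\omega$ vanishes on $\Lambda$. Then the assumptions of $(2)$ hold, and we may work modulo $\Lambda$. The closed cone $\NE/\Lambda$ contains no line, so a finite sum of closed subcones of it is closed.

Let $H\in\Nef^\circ$. If $(\omega+H)\cdot C_j<0$, then $H\cdot C_j<n+1$. By \eqref{fin}, these $C_j$ have finitely many classes modulo $\Lambda$. Together with Step 1, this gives the displayed formula in $(3)$.

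We apply that formula to $\varepsilon H$ for all $\varepsilon>0$. It shows that every $\omega$-negative extremal ray of $\NE/\Lambda$ lies in the image of $\NE_{-\infty}$ or is spanned by some $C_j$. A closed cone without lines is the sum of its extremal rays. Hence the closure in $(1)$ can be omitted.
\end{step}

\begin{step}
We prove $(3)$ when $\omega$ does not vanish on $\Lambda$. Here $\Lambda$ is defined over $\Q$ and $X_{-\infty}=\emptyset$. Choose the class $H_0$ of a line bundle in $\Nef^\circ$. The class $\omega+(n+1)H_0$ does not vanish on $\Lambda$, so it is not nef. Theorem \ref{main} gives a contracted rational curve $C$ with $\omega\cdot C<0$ and $H_0\cdot C<1$. Hence $H_0\cdot C=0$, that is, $[C]\in\Lambda$.

For any $z\in\NE$ and $s\gg 0$, we now have $z-s[C]\in\NE_{\omega\geq 0}$. Therefore
$$
\NE=\NE_{\omega\geq 0}+\R_{\geq 0}[C],
$$
which implies both assertions of $(3)$.\qedhere
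\end{step}
\end{proof}

\section{Examples and a problem}\label{sec7}

\begin{ex}
Let $X=\mathbb P^n$ and $\omega=K_X$, and let $H$ be $n+1-\varepsilon$ times a hyperplane, where $0<\varepsilon\ll 1$. Then $\omega+H$ is not nef, and every curve has $H$-degree at least $n+1-\varepsilon$. So the constant in Theorem \ref{main} cannot be lowered. The same variety shows that the bounds in Theorem \ref{cone} $(2)$ and Theorem \ref{rat} are sharp.
\end{ex}

\begin{ex}\label{fp}
Let $X$ be a smooth complete toric threefold with $\NE(X)=N_1(X)$, as constructed by Fujino and Payne \cite{FP}. Then $K_X$ is not nef. On the other hand, every nef class on $X$ is zero, so every morphism from $X$ to a projective variety is constant. Thus a proper variety with non-nef canonical divisor need not have any non-constant contraction onto a projective variety. For a positive result under a bigness assumption, see the base point free theorem for proper morphisms in \cite[Theorem 1.1]{F3}.
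\end{ex}

Theorem \ref{main} bounds the degree of the curve against a nef class. When $\omega$ does not vanish on $\Lambda$, no class of the form $H+\omega$ with $H$ nef is nef, and our argument gives no upper bound for $-\omega\cdot C$. We have neither proved nor disproved the following.

\begin{que}\label{prob}
In Theorem {\em\ref{cone} (1)}, can the curves always be chosen with $-\omega\cdot C_j\leq n+1$? Can the closure always be omitted?
\end{que}

\end{document}
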